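\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\vep}{\varepsilon}
\newcommand{\cb}[1]{\|#1\|_{\mathrm{cb}}}
\newcommand{\Osp}{\mathtt{Osp}}
\newcommand{\Osy}{\mathtt{Osy}}
\newcommand{\NG}{\mathbb{NG}}
\newcommand{\NP}{\mathbb{NP}}
\newcommand{\E}{\mathbb{E}}
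\newcommand{\I}{\mathbb{I}}
\newcommand{\id}{\mathrm{Id}}

\begin{document}

\title[The L\'evy property and polynomial Ramsey bounds]{The L\'evy property and polynomial Ramsey bounds for operator spaces and noncommutative Choquet simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barto\v{s}ov\'a, L\'opez-Abad, Lupini, and Mbombo deduced from the Dual Ramsey Theorem that the automorphism group of the noncommutative Gurarij space is extremely amenable. We prove that it is a L\'evy group, and that this is witnessed by finite subgroups whose union is Hall's universal group. The same holds for the classical Gurarij space and for the stabilizer of the generic state of the noncommutative Poulsen simplex.

We also establish the approximate Ramsey property for all finite-dimensional operator spaces and operator systems, with no exactness or nuclearity assumption. For embeddings of $\ell_\infty^d(M_{q,s})$ into $\ell_\infty^m(M_{q,s})$ the Ramsey numbers turn out to be polynomial in $m$ and in the number of colors. Their order of growth in $m$ is $m^{\Theta(d/\vep)}$, where $\vep$ is the admitted error.
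\end{abstract}

\maketitle

\section{Introduction}

A topological group is \emph{extremely amenable} when each of its continuous actions on a nonempty compact space fixes a point. Two mechanisms account for most examples. The first is concentration of measure. A Polish group $G$ is a \emph{L\'evy group} if it has an increasing sequence of compact subgroups $G_j$, with dense union, whose Haar measures $\mu_j$ concentrate. This means that $\mu_j(A_jW\cap G_j)\to1$ whenever $W$ is a neighborhood of the identity and $A_j\subseteq G_j$ are Borel sets with $\inf_j\mu_j(A_j)>0$. Gromov and Milman \cite{GM} showed that such groups are extremely amenable. The second mechanism is the Kechris--Pestov--Todorcevic correspondence \cite{KPT}, which derives extreme amenability from a Ramsey theorem. The first gives strictly more: $\Aut(\mathbb Q,<)$ is extremely amenable and has no nontrivial compact subgroup.

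The second mechanism was brought to bear on the Gurarij space $\mathbb G$ and the Poulsen simplex $\mathbb P$ by Barto\v{s}ov\'a, L\'opez-Abad, Lupini, and Mbombo \cite{BLLM1}. In \cite{BLLM2} they treated the noncommutative versions of these objects, Oikhberg's operator space $\NG$ \cite{Oik} and the matrix convex set $\NP$ \cite{Lup18}. They proved that $\Aut(\NG)$ is extremely amenable. They proved the same for the stabilizer of the generic state in $\Aut(\NP)$, and from this they computed the universal minimal flow of $\Aut(\NP)$. All of these results rest on the approximate Ramsey property of the spaces $\ell_\infty^n(M_{q,s})$, which they obtain from the Dual Ramsey Theorem of Graham and Rothschild \cite{GR}. That approach applies to exact operator spaces and produces no invariant measures. Its bounds are Graham--Rothschild numbers, which dominate hypergraph Ramsey numbers of high uniformity. Concentration of measure was known to give the approximate Ramsey property of the spaces $\ell_p^n$ for finite $p$ \cite{FLMT}.

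In this paper the results of \cite{BLLM2} are strengthened in three directions. First, we show that $\Aut(\NG)$ is a \emph{L\'evy group}, as are all the other groups proved to be extremely amenable in \cite{BLLM2} (Theorem \ref{thm:levy}). The concentrating subgroups are finite, and their union is Hall's universal locally finite group. To our knowledge this is new even for $\Aut(\mathbb G)$. For the isometry group of the Urysohn space, the L\'evy property is due to Pestov \cite{Pes}, and the density of Hall's group to Etedadialiabadi, Gao, Le Ma\^itre, and Melleray \cite{EGLM}; see \cite{CL} for a recent L\'evy theorem of the same kind. In the linear setting one has to work with approximate extensions of partial isometries, since the exact Hrushovski property fails for polyhedral spaces \cite{KM}.

Second, we remove the hypothesis of exactness. The class of \emph{all} finite-dimensional operator spaces has the approximate Ramsey property. So does the class of all finite-dimensional operator spaces, or operator systems, equipped with a morphism to an arbitrary fixed target $R$ (Theorem \ref{thm:all}).

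Third, we find the order of growth of the Ramsey numbers. Let $\mathbf n=\mathbf n_{q,s}(d,m,r,\vep)$ be the least $n$ such that every $r$-coloring of the embeddings of $\ell_\infty^d(M_{q,s})$ into $\ell_\infty^n(M_{q,s})$ is $\vep$-monochromatic on some copy of $\ell_\infty^m(M_{q,s})$. We prove that, for an absolute constant $C$,
\[
\mathbf n\le\bigl(m^d\,r\,(2/\vep)^{dq^2s^2}\bigr)^{C/\vep},
\]
and that the exponent of $m$ is optimal up to the value of $C$ (Theorems \ref{thm:upper} and \ref{thm:lower}). In particular, a $1$-Lipschitz function on the sphere of $\ell_\infty^n$ is $\vep$-constant on the sphere of an isometric copy of $\ell_\infty^m$ with $m\geq c\,\vep\, n^{c\vep}$. The much larger bounds in \cite{Oje,Tyr} for the finite form of Gowers' $c_0$ theorem \cite{Gow} concern block subspaces, which ours need not be. For full matrix algebras the dependence on the number of colors is exponentially smaller, of order exactly $\log r$ (Theorem \ref{thm:matrix}).

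The proofs share one device. The coordinates of an embedding are arranged in levels of decreasing norm, so that small coordinates can imitate slightly larger ones. This idea goes back to \cite{Gow}; it underlies the ordering by norm in \cite{BLLM1,BLLM2}, and appears also in \cite{BRHK}. Our contribution is to give the levels geometrically increasing \emph{probabilities}. Every embedding then induces a coupling of the same two measures, with small maximal correlation, and a dimension-free maximal inequality controls all these couplings at once. No partition theorem is used.

The paper is organized as follows. Section \ref{sec:prelim} fixes the terminology and proves the combinatorial theorem that takes the place of the Dual Ramsey Theorem. Section \ref{sec:ramsey} contains the Ramsey theorems and the matching lower bounds. The L\'evy property is established in Section \ref{sec:levy}.

\section{Fra\"iss\'e limits and a substitute for the Dual Ramsey Theorem}\label{sec:prelim}

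\subsection{Operator spaces and operator systems}

We work in one of two categories: $\Osp$, operator spaces with complete contractions, or $\Osy$, operator systems with unital completely positive maps. The set $\Mor(X,V)$ of morphisms is convex. Distances between linear maps are always measured in the $\mathrm{cb}$-norm. A \emph{subobject} is a closed subspace in $\Osp$, and a closed unital self-adjoint subspace in $\Osy$. An object $V$ is \emph{injective} if morphisms into $V$ extend along completely isometric morphisms. By the Arveson--Wittstock theorem \cite{Pau}, $B(H)$ is injective in both categories, and the space $M_{q,s}$ of $q\times s$ matrices is injective in $\Osp$. Finite $\infty$-sums of injective objects are injective. We write $[n]=\{1,\dots,n\}$.

Fix an object $R$. An \emph{$R$-structure} is an object $X$ together with some $s_X\in\Mor(X,R)$; these are the $R$-operator spaces and $R$-operator systems of \cite{BLLM2}. The set $\Emb(X,Y)$ of \emph{embeddings} consists of the completely isometric morphisms $\phi$ with $s_Y\phi=s_X$. It is compact when $X$ and $Y$ are finite-dimensional. The surjective embeddings of $X$ into itself form the group $\Aut(X)$. Taking $R=\{0\}$ in $\Osp$ gives plain operator spaces. If $R'$ is a subobject of $R$, we regard $V\oplus_\infty R'$ as an $R$-structure by means of the second projection.

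For an $R$-structure $X$ and an object $V$ we single out a \emph{base morphism} $o_X\in\Mor(X,V)$. In $\Osp$ it is $0$. In $\Osy$ it is $x\mapsto\beta(s_X(x))1$, where $\beta$ is a state on $R$, fixed once and for all. In both cases
\begin{equation}\label{eq:base}
o_Y\phi=o_X\qquad\text{for every }\phi\in\Emb(X,Y).
\end{equation}

\subsection{Fra\"iss\'e limits and the approximate Ramsey property}\label{subs:fraisse}

Given a coloring of $\Emb(X,Z)$, a subset is \emph{$\vep$-monochromatic} if, for some color, each of its elements is within $\vep$ of an embedding of that color.

\begin{definition}
We write $Z\to(Y)^X_{r,\vep}$ if for every $r$-coloring of $\Emb(X,Z)$ there is $\gamma\in\Emb(Y,Z)$ such that $\gamma\circ\Emb(X,Y)$ is $\vep$-monochromatic. A class has the \emph{approximate Ramsey property} if for all $X,Y$ in the class, all $r$, and all $\vep>0$, it contains such a $Z$.
\end{definition}

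The versions with continuous or compact colorings are equivalent to this one \cite[Proposition 2.10]{BLLM2}.

Fra\"iss\'e limits are needed only in Section \ref{sec:levy}. Let $\I$ be one of the classes
\[
\{\ell_\infty^n(M_q)\}_n\quad(q\text{ fixed}),\qquad \{M_q\}_q,\qquad\{\ell_\infty^n(M_{q,1})\}_{n,q},
\]
the last one being allowed only in $\Osp$. A \emph{$\delta$-isometry} is an injective morphism whose inverse has $\mathrm{cb}$-norm at most $1+\delta$. The class $[\I]$ consists of the objects all of whose finite-dimensional subobjects admit, for each $\delta>0$, a $\delta$-isometry into a member of $\I$. It is closed under finite $\infty$-sums.

Let $R\in[\I]$ be separable and nuclear. By \cite{Lup18} and \cite[Propositions 2.6, 3.12 and 4.4]{BLLM2}, the finite-dimensional $R$-structures in $[\I]$ have a Fra\"iss\'e limit $\mathbb M=\mathbb M(\I,R)$, which is stably homogeneous with modulus $3\delta$. Its underlying object is, in the order of the list above, $\mathbb G_q$, $\NG$, or the column Gurarij space in $\Osp$, and $A(\mathbb P^{(q)})$ or $A(\NP)$ in $\Osy$. Here $\mathbb G_1=\mathbb G$ and $\mathbb P^{(1)}=\mathbb P$. The map $s_{\mathbb M}$ is the \emph{generic} $R$-functional or $R$-state. Thus $\Aut(\mathbb M)$ is its stabilizer, a Polish group under pointwise convergence. We use only the following facts.
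\begin{enumerate}[(F1)]
\item $\mathbb M$ is separable and belongs to $[\I]$, and every finite-dimensional $R$-structure in $[\I]$ embeds into $\mathbb M$.
\item Let $E\subseteq\mathbb M$ and $Y\in[\I]$ be finite-dimensional $R$-structures, let $\delta>0$, and let $v:E\to Y$ be a $\delta$-isometry with $s_Yv=s_{\mathbb M}|_E$. Then there is $f\in\Emb(Y,\mathbb M)$ with $\cb{fv-\id_E}\le4\delta$.
\end{enumerate}
To get (F2), embed $Y$ into $\mathbb M$ in any way, and apply stable homogeneity to the two resulting maps from $E$ to $\mathbb M$.

\subsection{A Ramsey theorem for linked words}

Let $(\Omega,\nu)$ and $(P,\mu)$ be finite probability spaces with full support. A coupling $\Pi$ of $\nu$ and $\mu$ defines the Markov operator
\[
K_\Pi:L^2(\mu)\to L^2(\nu),\qquad K_\Pi f(\omega)=\frac1{\nu(\omega)}\sum_{a\in P}\Pi(\omega,a)f(a).
\]
It fixes constants and maps the space $L^2_0(\mu)$ of real functions of mean zero into $L^2_0(\nu)$. The norm of this restriction is the \emph{maximal correlation} $\rho(\Pi)$. For a single coupling, the behavior of $K_\Pi^{\otimes n}$ on the Efron--Stein decomposition is classical; see \cite[\S2.2]{Mos}. We need an estimate that is uniform in the coupling.

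\begin{lemma}\label{lem:max}
Put $D=|\Omega||P|$ and let $\rho\le1/(2D)$. Let $\mathcal J$ be a finite set of couplings with maximal correlation at most $\rho$. Then for every $n$ and every $h:P^n\to\mathbb R$,
\[
\Bigl\|\max_{\Pi\in\mathcal J}\bigl|K_\Pi^{\otimes n}h-\E h\bigr|\Bigr\|_{L^2(\nu^n)}\le2D\rho\,\|h\|_{L^2(\mu^n)}.
\]
\end{lemma}

\begin{proof}
Choose orthonormal bases of $L_0^2(\mu)$ and $L_0^2(\nu)$, and let $T_1,\dots,T_{D'}$ be the corresponding matrix units. They have norm one, and $D'\le D$. On $L^2_0(\mu)$ we have $K_\Pi=\sum_jc_j(\Pi)T_j$ with $|c_j(\Pi)|\le\rho$.

Write $h=\sum_{S\subseteq[n]}h_S$ as an orthogonal sum, where $h_S\in L^2_0(\mu)^{\otimes S}$ depends only on the coordinates in $S$. For $l\ge1$ and $\mathbf j\in[D']^l$ set
\[
g_{\mathbf j}=\sum_{|S|=l}(T_{j_1}\otimes\dots\otimes T_{j_l})h_S,
\]
where the $t$-th factor acts on the $t$-th smallest element of $S$. The summands lie in the mutually orthogonal spaces $L^2_0(\nu)^{\otimes S}$, so $\|g_{\mathbf j}\|_2\le\|h\|_2$. The functions $g_{\mathbf j}$ do not depend on $\Pi$, and
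\[
K_\Pi^{\otimes n}h-\E h=\sum_{l\ge1}\ \sum_{\mathbf j\in[D']^l}c_{j_1}(\Pi)\cdots c_{j_l}(\Pi)\,g_{\mathbf j}.
\]
The maximum is therefore bounded pointwise by $\sum_l\rho^l\sum_{\mathbf j}|g_{\mathbf j}|$, whose norm is at most $\sum_{l\ge1}(D\rho)^l\|h\|_2\le2D\rho\|h\|_2$.
\end{proof}

Now fix $k\ge1$ and finite sets
\[
\Omega=\Omega_0\sqcup\dots\sqcup\Omega_k,\qquad P=P_0\sqcup\dots\sqcup P_k,
\]
where all parts are nonempty, $\Omega_k=\{\omega_*\}$, and $P_k=\{a_*\}$. The elements of $\Omega$ are called \emph{rows}, and those of $P$ \emph{letters}. Put $L=|\Omega|+|P|\geq 4$.

\begin{definition}
A \emph{pattern} is a pair $\tau=(u,v)$ of maps $u:\Omega\to P$ and $v:P\setminus\{a_*\}\to\Omega$ with $u(\Omega_i)\subseteq P_i$ and $v(P_i)\subseteq\Omega_{i+1}$. A row $\omega$ and a letter $a$ are \emph{$\tau$-linked} if $a=u(\omega)$ or $\omega=v(a)$.
\end{definition}

\begin{lemma}\label{lem:coupling}
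Let $\theta^{-1}\ge2L$ be an integer. There are probability measures $\nu$ on $\Omega$ and $\mu$ on $P$, constant on each part and with all point masses at least $\theta^{2k}$, such that the following holds. For every pattern $\tau$ there is a coupling $\Pi_\tau$ of $\nu$ and $\mu$ that is supported on $\tau$-linked pairs, takes values in $\theta^{2k}\mathbb Z$, and satisfies $\rho(\Pi_\tau)\le3L\sqrt\theta$.
\end{lemma}

\begin{proof}
For $i<k$, give each row in $\Omega_i$ the mass $\theta^{2(k-i)}$ and each letter in $P_i$ the mass $\theta^{2(k-i)-1}$. The points $\omega_*$ and $a_*$ receive the remaining masses, which are at least $1-L\theta\ge1/2$. Write $\mathfrak m(x)$ for the mass of $x\in\Omega\sqcup P$.

A pattern $(u,v)$ makes $\Omega\sqcup P$ into a tree with root $a_*$, in which the parent $x^+$ of $x$ is $u(x)$ or $v(x)$. The edges are exactly the linked pairs, and
\begin{equation}\label{eq:ratio}
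\mathfrak m(x)\le2\theta\,\mathfrak m(x^+)\qquad\text{for }x\ne\omega_*,a_*.
\end{equation}
Starting from the leaves, give the edge from $x\neq a_*$ to $x^+$ the weight
\[
e(x)=\mathfrak m(x)-\sum_{y^+=x}e(y)\in\theta^{2k}\mathbb Z.
\]
By induction $0\le e(x)\le\mathfrak m(x)$, because \eqref{eq:ratio} bounds the sum by $2L\theta\,\mathfrak m(x)\le\mathfrak m(x)$. These weights define a measure $\Pi_\tau$ on $\Omega\times P$ whose marginals are correct at every vertex other than $a_*$. They are also correct at $a_*$, since $\nu$ and $\mu$ have the same total mass.

Let $f\in L^2_0(\mu)$ and $g\in L^2_0(\nu)$ have norm one. We estimate $\sum\Pi_\tau(\omega,a)g(\omega)f(a)$ edge by edge. The edge from $x\ne\omega_*$ to $x^+$ contributes at most
\[
\frac{\mathfrak m(x)}{\sqrt{\mathfrak m(x)\mathfrak m(x^+)}}\le\sqrt{2\theta}.
\]
Since $f$ has mean zero, the Cauchy--Schwarz inequality gives $\mu(a_*)|f(a_*)|\le\sqrt{1-\mu(a_*)}$. Hence $|f(a_*)|\le2\sqrt{L\theta}$, and likewise $|g(\omega_*)|\le2\sqrt{L\theta}$. So the last edge contributes at most $4L\theta$. As $\theta\le1/8$, the total is at most $L\sqrt{2\theta}+4L\theta\le3L\sqrt\theta$.
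\end{proof}

\begin{theorem}\label{thm:words}
Suppose that $n\ge(3L^3r)^{4k}\log(4L)$. For every $r$-coloring of $P^n$ there are a color class $A$ and a sequence $(\omega_1,\dots,\omega_n)\in\Omega^n$, containing every row, with the following property. For each pattern $\tau$ there is a word $w\in A$ such that $\omega_j$ and $w_j$ are $\tau$-linked for all $j\in[n]$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:coupling} with $\theta=(3L^3r)^{-2}$. The couplings $\Pi_\tau$ have maximal correlation at most $\rho=1/(L^2r)$. Since $D\le L^2/4$, we have $D\rho\le1/(4r)$. Choose a color class $A$ with $\alpha=\mu^n(A)\ge1/r$, and draw $\boldsymbol\omega=(\omega_1,\dots,\omega_n)$ according to $\nu^n$.

By Lemma \ref{lem:max} and Chebyshev's inequality, the probability that $K_{\Pi_\tau}^{\otimes n}1_A(\boldsymbol\omega)=0$ for some $\tau$ is at most $(2D\rho)^2\alpha/\alpha^2\le1/4$. The probability that some row is missing from $\boldsymbol\omega$ is at most $L\exp(-n\theta^{2k})\le1/4$. Take $\boldsymbol\omega$ outside both events. For each $\tau$, positivity of $K_{\Pi_\tau}^{\otimes n}1_A(\boldsymbol\omega)$ means that some $w\in A$ has $\Pi_\tau(\omega_j,w_j)>0$ for all $j$.
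\end{proof}

\section{The Ramsey property for operator spaces and operator systems}\label{sec:ramsey}

\subsection{The approximate Ramsey property without exactness}

Throughout this subsection $X$ and $Y$ are finite-dimensional $R$-structures, $\Phi\subseteq\Emb(X,Y)$ is nonempty, and $V$ is an object.

\begin{definition}[Ladders]
An \emph{$\eta$-ladder of height $k$} for $\Phi$, with values in $V$, consists of finite nonempty families $\Lambda_0,\dots,\Lambda_{k-1}$ in $\Mor(Y,V)$ and $Q_0,\dots,Q_{k-1}$ in $\Mor(X,V)$, repetitions allowed, such that for every $\phi\in\Phi$:
\begin{enumerate}[(a)]
\item for $i<k$ and $\lambda\in\Lambda_i$, there is $a\in Q_i$ with $\cb{\lambda\phi-a}\le\eta$;
\item for $i<k-1$ and $a\in Q_i$, there is $\lambda\in\Lambda_{i+1}$ with $\cb{\lambda\phi-a}\le\eta$.
\end{enumerate}
Its \emph{size} is $L=2+\sum_i(|\Lambda_i|+|Q_i|)$.
\end{definition}

A ladder provides rows and letters: for $i<k$, let $\Omega_i$ and $P_i$ be the index sets of $\Lambda_i$ and $Q_i$, and adjoin $\omega_*$ and $a_*$. Put $t_i=1-i/k$. To the row $\omega$ indexing $\lambda\in\Lambda_i$, and to the letter indexing $a\in Q_i$, we attach the morphisms
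\[
\widehat\omega=t_i\lambda+(1-t_i)o_Y,\qquad\widehat a=t_ia+(1-t_i)o_X.
\]
We also put $\widehat\omega_*=o_Y$ and $\widehat a_*=o_X$. For $\phi\in\Phi$, the choices in (a) and (b) define a pattern $\tau_\phi$, and
\begin{equation}\label{eq:linked}
\cb{\widehat\omega\phi-\widehat a}\le\eta+2/k\qquad\text{whenever $\omega$ and $a$ are $\tau_\phi$-linked.}
\end{equation}
Indeed, by \eqref{eq:base} the difference is $t_i(\lambda\phi-a)$ for a link coming from (a), and $t_{i+1}(\lambda\phi-a)-(a-o_X)/k$ for a link coming from (b). For the links of $\omega_*$ it is $0$ or $-(a-o_X)/k$.

\begin{proposition}\label{prop:transfer}
Suppose that $\Phi$ has an $\eta$-ladder of height $k$ and size $L$ such that $y\mapsto(\lambda(y))_{\lambda\in\Lambda_0}$ is a complete isometry. Let $n\ge(3L^3r)^{4k}\log(4L)$ and $Z=\ell_\infty^n(V)\oplus_\infty s_Y(Y)$. Then for every $r$-coloring of $\Emb(X,Z)$ there is $\gamma\in\Emb(Y,Z)$ such that $\gamma\circ\Phi$ is $(2\eta+4/k)$-monochromatic.
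\end{proposition}

\begin{proof}
Put $\zeta=\eta+2/k$. A word $w\in P^n$ determines the morphism $\widehat w=(\widehat w_1,\dots,\widehat w_n,s_X):X\to Z$. If some embedding lies within $\zeta$ of $\widehat w$, choose one and give its color to $w$. Color the other words arbitrarily. Take $A$ and $(\omega_j)$ from Theorem \ref{thm:words}, and let
\[
\gamma=(\widehat\omega_1,\dots,\widehat\omega_n,s_Y).
\]
This is an embedding, because every member of $\Lambda_0$ is among its coordinates. Given $\phi\in\Phi$, the theorem and \eqref{eq:linked} yield $w\in A$ with $\cb{\gamma\phi-\widehat w}\le\zeta$. Since $\gamma\phi$ is an embedding, $w$ received its color from an embedding within $\zeta$ of $\widehat w$, hence within $2\zeta$ of $\gamma\phi$.
\end{proof}

In \cite[Theorems 3.7, 3.13 and 4.8]{BLLM2} the structures are exact and $R$ is separable and nuclear. The next result needs none of these assumptions.

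\begin{theorem}\label{thm:all}
For every operator space $R$, the class of all finite-dimensional $R$-operator spaces has the approximate Ramsey property. For every operator system $R$, the same is true of the class of all finite-dimensional $R$-operator systems.
\end{theorem}

\begin{proof}
Fix $X,Y,r,\vep$. We may assume that $\Emb(X,Y)\ne\emptyset$. Let $\Phi$ be a finite $\vep/2$-dense subset of it, and let $k\ge8/\vep$. Represent $Y$ in some $B(H)$, and let $\Lambda_0$ consist of the inclusion map. Given $\Lambda_i$, put
\[
Q_i=\{\lambda\phi:\lambda\in\Lambda_i,\ \phi\in\Phi\}.
\]
Since $B(H)$ is injective, for every $a\in Q_i$ and $\phi\in\Phi$ we can choose $\lambda\in\Mor(Y,B(H))$ with $\lambda\phi=a$. Let $\Lambda_{i+1}$ consist of these finitely many choices. We obtain a $0$-ladder of height $k$, whose maps all take values in a finite-dimensional subobject $V$ of $B(H)$. Proposition \ref{prop:transfer} gives a finite-dimensional $Z$ such that, for every $r$-coloring, some $\gamma\circ\Phi$ is $\vep/2$-monochromatic. Then $\gamma\circ\Emb(X,Y)$ is $\vep$-monochromatic.
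\end{proof}

\subsection{The Ramsey numbers of the spaces \texorpdfstring{$\ell_\infty^m(M_{q,s})$}{l-infinity sums of matrix spaces}}

For $d\le m$, let $\mathbf n_{q,s}(d,m,r,\vep)$ be the least $n$ such that
\[
\ell_\infty^n(M_{q,s})\to\bigl(\ell_\infty^m(M_{q,s})\bigr)^{\ell_\infty^d(M_{q,s})}_{r,\vep}
\]
in the category of operator spaces. Its finiteness is \cite[Lemma 3.4]{BLLM2}. We will use the following fact, which is \cite[Lemma 3.6]{BLLM2} and comes from \cite[Lemma 5.17]{Lup16}: if a map $M_{q,s}\to\ell_\infty^m(M_{q,s})$ is a complete isometry, then so is one of its coordinates.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for all $q,s,r$, all $d\le m$, and all $0<\vep\le1$,
\[
\mathbf n_{q,s}(d,m,r,\vep)\le\bigl(m^d\,r\,(2/\vep)^{dq^2s^2}\bigr)^{C/\vep}.
\]
With $s=q$, the same bound holds for the operator systems $\ell_\infty^n(M_q)$ having the last coordinate as distinguished $M_q$-state.
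\end{theorem}

\begin{proof}
Let $V=M_{q,s}$, $X=\ell_\infty^d(V)$, $Y=\ell_\infty^m(V)$, and $\Phi=\Emb(X,Y)$. In the case of operator systems, $R=V$. A map $J:[d]\to[m]$ defines the morphism $\pi_J:Y\to X$, $y\mapsto(y_{J(j)})_{j\le d}$.

We claim that for every $\phi\in\Phi$ some $\pi_J\phi$ is a surjective complete isometry. Fix $j\le d$. By the fact just quoted, there is $i=J(j)$ such that $x\mapsto\phi(x)_i$ is completely isometric on the $j$-th summand of $X$. For reasons of dimension it maps that summand onto $V$. Let $z$ be an extreme point of the unit ball of $V$. If $x$ is in the unit ball of $X$ and $x_j=0$, then $\|z\pm\phi(x)_i\|\le1$, and so $\phi(x)_i=0$. Thus $\pi_J\phi$ is a direct sum of surjective complete isometries of $V$, which proves the claim.

Put $\eta=\vep/4$ and $k=\lceil8/\vep\rceil$. Let $Q$ be a maximal $\eta$-separated subset of $\Mor(X,V)$ containing the first coordinate projection. It lies in the unit ball of a normed space of real dimension $2dq^2s^2$, so comparing volumes gives $|Q|\le(12/\vep)^{2dq^2s^2}$. For all $i<k$ let
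\[
Q_i=Q,\qquad\Lambda_i=(b\,\pi_J)_{b\in Q,\ J:[d]\to[m]}.
\]
Condition (a) holds because $Q$ is $\eta$-dense. To verify (b), take $a\in Q$ and $\phi\in\Phi$, choose $J$ as in the claim, and choose $b\in Q$ within $\eta$ of the morphism $a(\pi_J\phi)^{-1}$. Then $\cb{b\pi_J\phi-a}\le\eta$. All coordinate projections of $Y$ belong to $\Lambda_0$, and $2\eta+4/k\le\vep$. The size of the ladder is $L\le20\,\vep^{-1}m^d|Q|$. By Proposition \ref{prop:transfer}, the Ramsey number is at most $\lceil(3L^3r)^{4k}\log(4L)\rceil+1$, and this is bounded as stated.
\end{proof}

Take $q=s=d=1$, so that embeddings are unit vectors, and color them according to the values of a $1$-Lipschitz function, using $O(1/\vep)$ intervals. This gives the statement about spheres in the Introduction.

We turn to lower bounds. Let $\Psi$ be a finite set of contractive functionals on $M_{q,s}$ with $\max_{\psi\in\Psi}\operatorname{Re}\psi(z)\ge\|z\|/2$ for all $z$. We may take $|\Psi|\le9^{2(q+s)}$, using the functionals $z\mapsto\langle z\xi,\xi'\rangle$ with $\xi$ and $\xi'$ in $1/4$-nets of the unit spheres. The proof below elaborates on the classical renorming of $\ell_\infty^N$ by the $\ell_p$-norm with $p$ of order $\log N$.

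\begin{theorem}\label{thm:lower}
Let $r\ge2$ and $0<\vep\le1/150$. Then:
\begin{enumerate}[(1)]
\item $\mathbf n_{q,s}(d,m,r,\vep)>r/|\Psi|$ for all $d\le m$;
\item $\mathbf n_{q,s}(d,m,r,\vep)>m^{d/(600\vep)}/|\Psi|$ for all $m\ge m_0(d,\vep)$.
\end{enumerate}
In particular, for fixed $q,s,d,r,\vep$,
\[
\frac{d}{600\vep}\le\liminf_{m\to\infty}\frac{\log\mathbf n_{q,s}(d,m,r,\vep)}{\log m}\le\limsup_{m\to\infty}\frac{\log\mathbf n_{q,s}(d,m,r,\vep)}{\log m}\le\frac{Cd}{\vep}.
\]
\end{theorem}

\begin{proof}
Let $V=M_{q,s}$, and let $X,Y,Z$ be the $\infty$-sums of $d,m,n$ copies of $V$. Put $N=n|\Psi|$ and fix a unit vector $z_0\in V$. A linear map $T:\ell_\infty^l(V)\to Z$ has $N$ \emph{scalar rows}
\[
T_{i,\psi}=\bigl(\psi(T(e_j\otimes z_0)_i)\bigr)_{j\le l}\in\ell_1^l\qquad(i\in[n],\ \psi\in\Psi),
\]
each of norm at most $\|T\|$. If $T$ is an embedding, then the first entry of some scalar row has real part at least $1/2$.

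(1): If $N\le r$, color $T\in\Emb(X,Z)$ by the index of such a row. No set containing both $T$ and $-T$ is $\vep$-monochromatic.

(2): Put $p=d\log m/(600\vep)$ and suppose that $N\le e^p$. Below $m$ is large, and $o(1)$ denotes a quantity that tends to $0$ as $m\to\infty$ at a rate depending only on $d$ and $\vep$. Let $h=\lceil d/2\rceil$. For $x\in\ell_1^d$, let $\chi(x)$ be the sum of the $h$ smallest of the numbers $|x_1|,\dots,|x_d|$. The function $\chi$ is $1$-Lipschitz, and $\chi(x)\le(h/d)\|x\|_1$, with equality for constant vectors. Hence
\[
f(T)=\Bigl(\frac1N\sum_{i,\psi}\chi(T_{i,\psi})^p\Bigr)^{1/p}
\]
is $1$-Lipschitz on $\Emb(X,Z)$. Color $T$ by the parity of $\lfloor f(T)/3\vep\rfloor$. We fix $\gamma\in\Emb(Y,Z)$ and show that $\gamma\circ\Emb(X,Y)$ is not $\vep$-monochromatic.

For an injective $J:[d]\to[m]$, consider the contractions $\ell_\infty^d\to\ell_\infty^m$ whose $J(j)$-th coordinate is $x\mapsto x_j$ for every $j$. Tensoring them with $\id_V$ gives a convex set $\mathcal C_J\subseteq\Emb(X,Y)$. The sets $\mathcal C_J$ and $\mathcal C_{J'}$ meet when $J$ and $J'$ have disjoint ranges. So $\mathcal C=\bigcup_J\mathcal C_J$ is connected once $m\ge3d$. Let $\phi_J\in\mathcal C_J$ be the map whose remaining coordinates vanish. For $\xi\in\mathbb T^m$, let $\phi_{J,\xi}\in\mathcal C_J$ be the map whose remaining coordinates are $x\mapsto\xi_i(x_1+\dots+x_d)/d$. If $b\in\ell_1^m$ is a scalar row of $\gamma$, then the corresponding rows of $\gamma\phi_J$ and $\gamma\phi_{J,\xi}$ are
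\[
b_J=(b_{J(j)})_{j\le d}\qquad\text{and}\qquad b_{J,\xi}=b_J+\frac zd(1,\dots,1),\quad\text{where }z=\sum_{i\notin J([d])}\xi_ib_i.
\]
Choose the scalar row $b$, the injection $J$, and $\xi$ independently and uniformly at random, and let $\|\cdot\|_p$ be the $L^p$-norm on this probability space. Then
\begin{equation}\label{eq:means}
\|\chi(b_J)\|_p^p=\E f(\gamma\phi_J)^p,\qquad\|\chi(b_{J,\xi})\|_p^p=\E f(\gamma\phi_{J,\xi})^p.
\end{equation}
Let $H(b)$ index the $\lfloor\sqrt m\rfloor$ entries of $b$ of largest modulus, and let $H'(b)\subseteq H(b)$ index the $d$ largest. Entries outside $H(b)$ have modulus at most $m^{-1/2}$. Put $S(b)=(h/d)\sum_{i\in H'(b)}|b_i|\le1$. Some scalar row has $S(b)\ge1/4$, so
\[
\|S\|_p\ge N^{-1/p}/4\ge1/(4e).
\]

We first bound $\chi(b_J)$ from above. It is always at most $S(b)$. It is at most $dm^{-1/2}$ unless at least $d-h+1\geq d/2$ values of $J$ lie in $H(b)$. Given $b$, that event has probability at most $2^dm^{-d/4}$. Therefore
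\[
\|\chi(b_J)\|_p\le dm^{-1/2}+(2^dm^{-d/4})^{1/p}\|S\|_p\le e^{-150\vep}\|S\|_p+o(1).
\]

Next we bound $\chi(b_{J,\xi})$ from below. Given $b$, the range of $J$ misses $H(b)$ with probability at least $1/2$. For such $J$ we have $\chi(b_{J,\xi})\ge(h/d)|z|-dm^{-1/2}$. Moreover,
\[
\E_\xi|z|^p\ge\E_\xi\Bigl|\sum_{i\in H'(b)}\xi_ib_i\Bigr|^p\ge(\pi p)^{-d}\Bigl(\cos(1/p)\sum_{i\in H'(b)}|b_i|\Bigr)^p.
\]
The first inequality is Jensen's. For the second, restrict to those $\xi$ for which each of the $d$ terms $\xi_ib_i$ has argument in $[-1/p,1/p]$. Since $p\to\infty$ with $m$, it follows that
\[
\|\chi(b_{J,\xi})\|_p\ge\bigl(2(\pi p)^d\bigr)^{-1/p}\cos(1/p)\|S\|_p-dm^{-1/2}\ge\|S\|_p-o(1).
\]

By \eqref{eq:means}, $f$ takes two values on $\gamma\circ\mathcal C$ that differ by at least
\[
\frac{1-e^{-150\vep}}{4e}-o(1)\ge\frac{75\vep}{4e}-o(1)>6\vep.
\]
By connectedness, $f$ attains on $\gamma\circ\mathcal C$ the midpoints of two consecutive intervals of the form $[3j\vep,3(j+1)\vep)$. The two corresponding embeddings have different colors, and each is at distance at least $3\vep/2$ from the other color class.
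\end{proof}

\subsection{Permutations of coordinates and full matrix algebras}

The couplings of Lemma \ref{lem:coupling} have a second use. They show that, in a suitable extension, any finitely many embeddings almost agree up to permutations of the coordinates. We prove this in the equivariant form needed in Section \ref{sec:levy}. The group $\Sym(I)$ acts on $\ell_\infty(I,V)\oplus_\infty R'$ by $(\sigma z)_i=z_{\sigma^{-1}i}$ on the first summand, and trivially on the second.

\begin{lemma}\label{lem:perm}
Let $X$ and $Y=V\oplus_\infty R'$ be finite-dimensional $R$-structures, with $V$ injective. Let $G\le\Aut(X)$ be finite, let $\phi_0,\dots,\phi_l\in\Emb(X,Y)$, and let $\vep>0$. There are arbitrarily large finite sets $I$, carrying a free action of $G$, and embeddings $\gamma:Y\to\ell_\infty(I,V)\oplus_\infty R'$ such that:
\begin{enumerate}[(1)]
\item $\gamma\phi_0$ is $G$-equivariant;
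\item for every $j\le l$ there is $\sigma_j\in\Sym(I)$ with $\cb{\sigma_j\gamma\phi_0-\gamma\phi_j}\le\vep$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\in\Mor(Y,V)$ and $g\in G$, use injectivity to choose $\lambda^g\in\Mor(Y,V)$ with $\lambda^g\phi_0=\lambda\phi_0g^{-1}$, taking $\lambda^1=\lambda$. Let $\Lambda'_0$ consist of the projection of $Y$ onto $V$. Given a finite set $\Lambda_i'$, put
\[
\Lambda_i=(\lambda^g)_{(g,\lambda)\in G\times\Lambda'_i},\qquad Q_i=\{\lambda^g\phi_j:g\in G,\ \lambda\in\Lambda'_i,\ j\le l\}.
\]
Let $\Lambda'_{i+1}$ be a finite set containing, for each $a\in Q_i$ and $j\le l$, a morphism $\lambda$ with $\lambda\phi_j=a$. Stopping at height $k\ge4/\vep$, we get a $0$-ladder for $\{\phi_0,\dots,\phi_l\}$.

The group $G$ acts on the rows by $g(g',\lambda)=(gg',\lambda)$ and $g\omega_*=\omega_*$. This action preserves the parts $\Omega_i$, and by \eqref{eq:base} it satisfies
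\begin{equation}\label{eq:equiv}
\widehat{g\omega}\,\phi_0=\widehat\omega\,\phi_0\,g^{-1}.
\end{equation}
Take $\nu$ and $\mu$ from Lemma \ref{lem:coupling}, with $\theta=1/(2L)$. Note that $\nu$ is $G$-invariant. Let $n$ be any positive multiple of $\theta^{-2k}$, and let $(\omega_x)_{x\in[n]}$ be a sequence of rows with empirical distribution $\nu$. Put $I=G\times[n]$, with $G$ acting by left multiplication, and put $\omega_{(g,x)}=g\omega_x$. The family $(\omega_i)_{i\in I}$ again has empirical distribution $\nu$, and $\omega_{gi}=g\omega_i$. Define
\[
\gamma=\bigl((\widehat\omega_i)_{i\in I},s_Y\bigr).
\]
This is an embedding, since both projections of $Y$ occur among its coordinates. Assertion (1) follows from \eqref{eq:equiv}.

Fix $j\le l$, and let $\Pi$ be the coupling associated with the pattern of $\phi_j$. The numbers $|I|\,\Pi(\omega,a)$ are integers. So there is a word $w^j\in P^I$ such that the pairs $(\omega_i,w^j_i)$ have empirical distribution $\Pi$. By \eqref{eq:linked}, $\gamma\phi_j$ is within $2/k$ of $((\widehat{w^j_i})_{i\in I},s_X)$. All the words $w^j$ have empirical distribution $\mu$, so they are permutations of $w^0$. This proves (2).
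\end{proof}

In a full matrix algebra the permutations lie in the unitary group, where Milman's method applies. We use the following concentration inequality \cite{MM}. There is an absolute constant $c>0$ such that, if $F:U(n)\to\mathbb R$ is $2$-Lipschitz for the unnormalized Hilbert--Schmidt norm and $U$ is Haar distributed, then
\begin{equation}\label{eq:unitary}
\Pr\bigl(|F(U)-\E F|\ge t\bigr)\le2e^{-cnt^2}.
\end{equation}

\begin{theorem}\label{thm:matrix}
Let $X$ be a nonzero operator subspace of $M_q$, and let $0<\vep<1/2$. There is $n_0=n_0(X,q,\vep)$ such that $M_n\to(M_q)^X_{r,\vep}$ whenever $n\ge\max\{n_0,C\vep^{-2}\log(2r)\}$, where $C$ is absolute. The relation fails when $9^{4n}\le r$. Thus the least such $n$ has order $\log r$ as $r\to\infty$.
\end{theorem}

\begin{proof}
Let $\phi_0,\dots,\phi_l$ be $\vep/3$-dense in $\Emb(X,M_q)$. Apply Lemma \ref{lem:perm} with $G$ trivial, $R=\{0\}$, and error $\vep/3$. For $n\ge q|I|$, place $\ell_\infty(I,M_q)$ block-diagonally in a corner of $M_n$. We obtain $\gamma\in\Emb(M_q,M_n)$ and unitaries $U_j$ such that $\Ad(U_j)\gamma\phi_0$ is within $\vep/3$ of $\gamma\phi_j$.

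Fix an $r$-coloring of $\Emb(X,M_n)$. For each nonempty color class, the distance from $\Ad(U)\gamma\phi_0$ to that class is a $2$-Lipschitz function of $U$ for the operator norm, hence for the Hilbert--Schmidt norm. The zero sets of these functions cover $U(n)$. So one of them, say $F$, vanishes on a set of measure at least $1/r$. By \eqref{eq:unitary}, $(\E F)^2\le\log(2r)/(cn)$, and hence $\E F\le\vep/6$ for a suitable $C$. If $n_0$ is so large that $2(l+1)e^{-cn_0\vep^2/36}<1$, then \eqref{eq:unitary} provides $U$ with $F(UU_j)<\vep/3$ for all $j$. The set $\Ad(U)\gamma\circ\Emb(X,M_q)$ is then $\vep$-monochromatic.

For the negative statement, take a set $\Psi$ of at most $9^{4n}$ functionals on $M_n$ as above, and a unit vector $x\in X$. Color $T$ by some $\psi\in\Psi$ with $\operatorname{Re}\psi(Tx)\ge1/2$. No set containing both $T$ and $-T$ is $\vep$-monochromatic.
\end{proof}

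\begin{remark}
Two quantitative questions are left open. Theorems \ref{thm:upper} and \ref{thm:lower} place the exponent of $r$ in $\mathbf n_{q,s}$ between $1$ and $C/\vep$, and we do not know its true value. Nor do we know the optimal dependence of $n_0$ on $q$ in Theorem \ref{thm:matrix}.
\end{remark}

\section{The L\'evy property for Gurarij spaces and noncommutative Choquet simplices}\label{sec:levy}

Hall's universal group \cite{Hal} is characterized among countable locally finite groups by two properties: it contains every finite group, and each isomorphism between two of its finite subgroups is implemented by an inner automorphism. We also need concentration in product spaces \cite[Proposition 2.1.1]{Tal}. If $A$ has measure $\alpha>0$ in a product of $N$ finite probability spaces, then the points at normalized Hamming distance at least $t$ from $A$ have measure at most $\alpha^{-1}e^{-t^2N}$. The passage from a finite group to its powers in the next proof follows the method used by Glasner \cite{Gla} and Pestov \cite{Pes}.

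\begin{theorem}\label{thm:levy}
Let $\I$, $R$, and $\mathbb M=\mathbb M(\I,R)$ be as in Subsection \ref{subs:fraisse}. Then $\Aut(\mathbb M)$ is a L\'evy group. More precisely, it has an increasing sequence of finite subgroups $G_j\cong\Sym(n_j)^j$ whose Haar measures concentrate, and whose union is dense and isomorphic to Hall's universal group.
\end{theorem}

\begin{proof}
Let $(x_l)_{l\ge1}$ be dense in the unit ball of $\mathbb M$, let $(\alpha_l)_{l\ge0}$ be dense in $\Aut(\mathbb M)$ with $\alpha_0=\id$, and put $\vep_j=2^{-j}$. We construct recursively:
\begin{itemize}
\item finite-dimensional $R$-structures $Y_j=B_j\oplus_\infty R_j$, where $B_j$ is a finite $\infty$-sum of members of $\I$;
\item finite groups $G_j\le\Aut(Y_j)$, and injective homomorphisms $G_j\to G_{j+1}$;
\item equivariant embeddings $e_j:Y_j\to Y_{j+1}$, and embeddings $f_j:Y_j\to\mathbb M$.
\end{itemize}
To begin, take any nonzero $B_1\in\I$, let $R_1$ be $\{0\}$ in $\Osp$ and $\mathbb C1$ in $\Osy$, let $G_1$ be trivial, and take $f_1$ from (F1).

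\smallskip
\noindent\emph{The recursive step.} Let $E$ be the subobject of $\mathbb M$ generated by $x_1,\dots,x_j$ and the spaces $\alpha_lf_j(Y_j)$ for $0\le l\le j$. Put $\delta=\vep_j/4$, and use (F1) to choose a $\delta$-isometry $u:E\to B$ with $B\in\I$. Since $B_j$ is injective, there are $p_l\in\Mor(E,B_j)$ such that $p_l\alpha_lf_j$ is the projection of $Y_j$ onto $B_j$. Set
\[
V=\ell_\infty^{j+1}(B_j)\oplus_\infty B,\qquad R_{j+1}=s_{\mathbb M}(E),\qquad v=(p_0,\dots,p_j,u,s_{\mathbb M}):E\to V\oplus_\infty R_{j+1}.
\]
Then $v$ is a $\delta$-isometry. Each map $\phi_l=v\alpha_lf_j$ is an exact embedding, because both projections of $Y_j$ occur among its coordinates. Apply Lemma \ref{lem:perm} to $G_j$, the maps $\phi_0,\dots,\phi_j$, and the error $\vep_j$. This gives a free $G_j$-set $I$ with $|I|\ge j$, an embedding $\gamma$, and permutations $\sigma_l$.

Let $B_{j+1}=\ell_\infty(I^{j+1},V)$ and $G_{j+1}=\Sym(I)^{j+1}$, acting on $I^{j+1}$ coordinatewise. The action of $G_j$ on $I$, followed by the diagonal inclusion of $\Sym(I)$, embeds $G_j$ into $G_{j+1}$. Define the averaging map $\Theta:\ell_\infty(I,V)\oplus_\infty R_{j+1}\to Y_{j+1}$ by
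\[
\Theta(z,y)=\Bigl(\Bigl(\frac{z_{i_0}+\dots+z_{i_j}}{j+1}\Bigr)_{(i_0,\dots,i_j)\in I^{j+1}},\ y\Bigr).
\]
It is a morphism, and the constant tuples show that it is an embedding. It intertwines the action of $\Sym(I)$ with the diagonal action. For $g,g'\in G_{j+1}$ it satisfies
\begin{equation}\label{eq:hamming}
\cb{g\Theta-g'\Theta}\le\frac2{j+1}\,|\{t:g_t\ne g'_t\}|.
\end{equation}
Put $\kappa=\Theta\gamma$ and $e_j=\kappa\phi_0$. Then $e_j$ is $G_j$-equivariant. Finally, apply (F2) to $\kappa v$ to get $f_{j+1}$ with
\begin{equation}\label{eq:back}
\cb{f_{j+1}\kappa v-\id_E}\le\vep_j.
\end{equation}

\smallskip
\noindent\emph{The limit is $\mathbb M$.} Regard the maps $e_j$ as inclusions, and let $Y_\infty$ be the completion of $\bigcup_jY_j$. By equivariance, $\bigcup_jG_j$ acts faithfully on $Y_\infty$ by automorphisms. Since $e_j=\kappa vf_j$, inequality \eqref{eq:back} gives $\cb{f_{j+1}|_{Y_j}-f_j}\le\vep_j$. So the maps $f_j$ converge to an embedding $f:Y_\infty\to\mathbb M$ with
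\begin{equation}\label{eq:limit}
\cb{f|_{Y_j}-f_j}\le2\vep_j.
\end{equation}
For $l\le j$, the vector $\kappa v(x_l)$ from step $j$ lies in the unit ball of $Y_{j+1}$. By \eqref{eq:back} and \eqref{eq:limit}, its image under $f$ is within $2\vep_j$ of $x_l$. Hence $f$ is onto. We identify $Y_\infty$ with $\mathbb M$ through $f$, so that $G_j\le\Aut(\mathbb M)$.

\smallskip
\noindent\emph{Density.} Fix $l\le j$, and let $g\in G_{j+1}$ be the diagonal copy of the permutation $\sigma_l$ from step $j$. In the list
\[
g|_{Y_j},\qquad\kappa\phi_l,\qquad f_{j+1}\kappa v\alpha_lf_j,\qquad\alpha_lf_j,\qquad\alpha_l|_{Y_j}
\]
of maps from $Y_j$ to $\mathbb M$, consecutive terms are at distance at most $\vep_j$, $2\vep_{j+1}$, $\vep_j$, and $2\vep_j$. These estimates come from Lemma \ref{lem:perm}(2), \eqref{eq:limit}, \eqref{eq:back}, and \eqref{eq:limit}, respectively. So $\cb{(g-\alpha_l)|_{Y_j}}\le5\vep_j$. Letting $j\to\infty$, we see that each $\alpha_l$ is in the closure of $\bigcup_jG_j$.

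\smallskip
\noindent\emph{Concentration.} Let $W$ be a neighborhood of the identity. There is $t>0$ such that, for all large $j$, $W$ contains every $\alpha$ with $\cb{(\alpha-\id)|_{Y_j}}\le2t$. The space $Y_j$ lies in the range of the map $\Theta$ from step $j$. So by \eqref{eq:hamming}, if $g,g'\in G_{j+1}$ are at normalized Hamming distance at most $t$, then $g^{-1}g'\in W$. Thus, for $A\subseteq G_{j+1}$ of measure $\alpha>0$, the set $AW\cap G_{j+1}$ has measure at least $1-\alpha^{-1}e^{-t^2(j+1)}$.

\smallskip
\noindent\emph{Hall's group.} The union is countable and locally finite. It contains arbitrarily large symmetric groups, hence every finite group. Let $\iota:F\to F'$ be an isomorphism between subgroups of $G_j$. The group $F$ acts freely on the set $I$ of step $j$ in two ways, directly and through $\iota$. Two free actions of a group on the same finite set are conjugate. So $\iota$ is implemented by an element of $\Sym(I)\le G_{j+1}$.
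\end{proof}

Specializing $\I$ and $R$ strengthens \cite[Theorem 3.8, Corollaries 3.14 and 4.9]{BLLM2}.

\begin{corollary}\label{cor:levy}
Each of the following is a L\'evy group and contains a dense copy of Hall's universal group:
\begin{enumerate}[(1)]
\item the automorphism group of $\NG$, of the column Gurarij space, of each $\mathbb G_q$, and in particular of $\mathbb G$;
\item the stabilizer of the generic $R$-functional on any of these spaces, for $R$ separable and nuclear in the corresponding class $[\I]$;
\item the stabilizer of the generic $R$-state on $A(\NP)$, on $A(\mathbb P^{(q)})$, and in particular on $A(\mathbb P)$, for $R$ separable and nuclear in the corresponding class $[\I]$.
\end{enumerate}
\end{corollary}

By \cite{GM} these groups are extremely amenable. Item (3) with $R=\mathbb C$ concerns the subgroup from which the universal minimal flow of $\Aut(\NP)$ is computed in \cite[Theorem 4.10]{BLLM2}. The L\'evy property also has measure-theoretic consequences. By the theorem of Glasner, Tsirelson, and Weiss \cite{GTW}, whenever one of the groups in Corollary \ref{cor:levy} has a Borel measure-preserving action on a standard probability space, almost every point is fixed.

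\end{document}
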